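# The Decay Rate of the Minority Species in Two-Type Annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the diffusion-limited reaction $A+B\to\emptyset$ on $\mathbb Z^d$, started from unequal densities. Bramson and Lebowitz determined the logarithm of the minority density up to constant factors when the two types jump at the same rate. For $d\ge2$ and arbitrary positive jump rates we find its exact asymptotics. They are those of a single particle among mobile Poisson traps whose density is the initial excess of the majority. For $d=1$ we show that this description fails at all densities and rates.

## 0 Introduction

This article determines how fast the minority species disappears in two-type annihilating random walk. The model goes back to [OZ, TW], and its rigorous study to Bramson and Lebowitz [BL]. Much less is known when the two types move at different speeds; see [CRS, JJLS].

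Fix densities $0<\alpha<\beta$ and rates $a,b>0$, and put $\Delta=\beta-\alpha$. Each site of $\mathbb Z^d$ independently receives a Poisson($\alpha$) number of $A$-particles and a Poisson($\beta$) number of $B$-particles. They perform independent simple random walks with total jump rates $a$ and $b$ respectively. Particles of opposite type annihilate in pairs when they meet. Let $\rho(t)$ be the expected number of $A$-particles at the origin at time $t$, and let

$$g(t)=\sqrt t\ \ (d=1),\qquad g(t)=t/\log t\ \ (d=2),\qquad g(t)=t\ \ (d\ge3).$$

For $a=b=1$ it is proved in [BL] that, for large $t$,

$$e^{-C\phi g(t)}\le\rho(t)\le e^{-c\phi g(t)},\tag{0.1}$$

where $\phi=\Delta^2/\beta$ if $d=1$ and $\phi=\Delta$ if $d\geq2$. This leaves open whether $\log\rho(t)/g(t)$ converges, and to what. For $a\ne b$ we know of no published analogue of (0.1).

In the physics literature the late stage of the reaction is modelled by the *trapping problem* (see [BB1, BB2]). There a single walk of rate $a$ is killed on meeting any of a Poisson system of independent walks of rate $b$ and density $\nu$. Let $Z_\nu(t)$ be the probability that it survives to time $t$. By Theorem 1.1 of [DGRS], with infinite killing rate, the limit

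$$\lambda_d(\nu)=-\lim_{t\to\infty}\frac{\log Z_\nu(t)}{g(t)}\in(0,\infty)\tag{0.2}$$

exists in every dimension, and

$$\lambda_1(\nu)=\nu\sqrt{8b/\pi},\qquad\lambda_2(\nu)=\pi b\nu.$$

Since the density of $B$-particles should settle at $\Delta$, one may guess that $\rho$ decays at rate $\lambda_d(\Delta)$. However, survival is a large deviation, and on this rare event other $A$-particles could stay alive and shield the survivor. Our main result says that in two or more dimensions this does not change the rate.

**Theorem 0.1 (Exact decay rate).** *($d\ge2$) For all $a,b>0$ and $0<\alpha<\beta$,*

$$\lim_{t\to\infty}\frac{\log\rho(t)}{g(t)}=-\lambda_d(\beta-\alpha).$$

*In particular, in the plane, $\rho(t)=\exp\{-(1+o(1))\,\pi b(\beta-\alpha)\,t/\log t\}$.*

As an application we find the time $T_F$ at which the last $A$-particle started in a finite set $F$ dies.

**Corollary 0.2 (Extinction times).** *As $|F|\to\infty$, in probability,*

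$$\frac{T_F}{\log|F|\,\log\log|F|}\to\frac1{\pi b\Delta}\quad(d=2),\qquad\frac{T_F}{\log|F|}\to\frac1{\lambda_d(\Delta)}\quad(d\ge3).$$

On the line, (0.1) already contradicts the guess when $a=b$ and $\alpha$ is close to $\beta$. We show that it is never correct there.

**Theorem 0.3.** *($d=1$) Let $q(y)=\operatorname{erf}(|y|/\sqrt{2b})$ and $\theta=\max(q,\sqrt{\alpha/\beta})$. For all $a,b>0$ and $0<\alpha<\beta$,*

$$\limsup_{t\to\infty}\frac{-\log\rho(t)}{\sqrt t}\le\int_{\mathbb R}(1-\theta)\Big(\beta-\frac\alpha\theta\Big)\,dy<\lambda_1(\Delta).\tag{0.3}$$

We do not prove that the limit exists when $d=1$; see Remark 5.1.

The proof of Theorem 0.1 has two stages. We first run the system for a small fraction of the time $t$. We show that the $A$-particles then have local density $o(1/\log t)$, and the $B$-particles have local density close to $\Delta$. The exceptional event is less likely than $e^{-Cg(t)}$ for every $C$, so it can be ignored even in a large deviation estimate. The tools are collision counts and the approximate conservation of the difference of the particle numbers, which also underlies [TW, BL].

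In the second stage we fix the path of one $A$-particle. If it survives, every $B$-particle that was going to hit it must be intercepted by some other $A$-particle. A maximal inequality shows that, even with optimal timing, the expected number of interceptions is at most of order $\log t$ times the density of $A$-particles times the expected number of hits. By the first stage this is a vanishing fraction of the hits.

Section 1 contains notation and preliminary estimates. In Section 2 we derive Theorem 0.1 and Corollary 0.2 from the first-stage estimate, Proposition 2.1. That proposition is proved in Sections 3 and 4. Section 5 treats $d=1$.

Constants $c,C$ are positive and may vary from one occurrence to the next. They depend only on $d,a,b,\alpha,\beta$ unless otherwise indicated.

## 1 Notation and preliminary estimates

We use the labelled construction of the process (see [CRS]). Every particle $w$ is given a complete random walk path $(w(s))_{s\ge0}$, its *free path*, and an independent mark used to break ties. It follows its free path until its death time $T_w\in[0,\infty]$, and is *alive* at time $s$ if $s<T_w$.

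The free paths of the two types form independent Poisson processes $\mathcal A$ and $\mathcal B$. We write $\mathcal A_s,\mathcal B_s$ for the sets of particles alive at time $s$. We write $\mathcal F_s$ for the $\sigma$-field generated by the marks and the free paths up to time $s$. Apart from translation invariance, we use only the following properties.

- **(A1)** The particles that die are matched in pairs of opposite type. Partners die at the same time and site.
- **(A2)** Two living particles of opposite type never share a site.
- **(A3)** The deaths and pairings up to time $s$ are $\mathcal F_s$-measurable.

Statements about positions, visits and meetings always refer to free paths. By translation invariance,

$$\rho(t)=E\,\#\{v\in\mathcal A_t:v(0)=0\}.\tag{1.1}$$

We call a quantity $\pi(t)\geq 0$ *negligible* if $\log\pi(t)/g(t)\to-\infty$. An event is negligible if its probability is.

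Let $p^a_r,p^b_r$ be the transition kernels of the two walks, and let $D_r$ be the maximal displacement of either walk up to time $r$. We use the following classical bounds, valid for either kernel and every $R\ge1$:

$$p_r(x)\le C(R)(1+r)^{-d/2}e^{-R|x|/\sqrt{1+r}},\qquad Ee^{RD_r/\sqrt{1+r}}\le C(R),\tag{1.2}$$

$$|p_r(x)-p_r(x')|\le Cr^{-(d+1)/2}e^{-|x|/\sqrt r}\quad\text{for } r\ge1,\ |x-x'|=1.\tag{1.3}$$

If $S=\sum_wf(w)$ is a sum over a Poisson process and $0\le f\le f_*$, then Bernstein's inequality gives

$$P(|S-ES|\ge x)\le2\exp\Big(-\frac{x^2}{2f_*(ES+x)}\Big).\tag{1.4}$$

For a path $X$ and a time interval $I$, let

$$\operatorname{cap}(X;I)=\sum_xP(\text{a rate-}b\text{ walk started at }x\text{ meets }X\text{ during }I).$$

Counting measure is invariant for the walk. Hence the sum is the same whether the walks start at time $0$ or at time $\min I$, and it depends only on the increments of $X$ in $I$. For a rate-$a$ walk $X$,

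$$Z_\nu(t)=E\,e^{-\nu\operatorname{cap}(X;[0,t])}.$$

It follows that $\lambda_d$ is concave, and therefore continuous on $(0,\infty)$.

Our first lemma is the maximal inequality. Put $\psi(x)=t^{-d/2}e^{-|x|/\sqrt t}$. By (1.2),

$$p^a_r,\ p^b_r\le C(\varepsilon)\psi\quad\text{for }\varepsilon t/4\le r\le t,\ t\ge2.\tag{1.5}$$

**Lemma 1.1.** *Let $V$ be a rate-$a$ walk started at $x$. For $\varepsilon\in(0,1)$, $t\ge2$ and $\varepsilon t/2\le u\le t$,*

$$E\sup_{0\le s\le u}p^b_{u-s}(V_s)\le C(\varepsilon)\,\psi(x)\log t.$$

*Proof.* For $j\ge0$ with $2^j\le1+u$, consider the times $s$ such that $2^j\le1+u-s<2^{j+1}$. They all lie in $[\sigma_j,u]$, where $\sigma_j=(u-2^{j+1})_+$. Put

$$\varphi_j(z)=2^{-jd/2}\exp(-4|z|2^{-(j+1)/2}).$$

For such $s$, (1.2) gives

$$p^b_{u-s}(V_s)\le C\varphi_j(V_{\sigma_j})\exp\Big(4\cdot2^{-(j+1)/2}\sup_{\sigma_j\le r\le u}|V_r-V_{\sigma_j}|\Big).$$

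The last factor is independent of $V_{\sigma_j}$ and has bounded mean. These times therefore contribute at most $C(p^a_{\sigma_j}*\varphi_j)(x)$.

Both $\sum_zp^a_{\sigma_j}(z)e^{|z|/\sqrt t}$ and $\sum_z\varphi_j(z)e^{|z|/\sqrt t}$ are bounded, the second because $2^{j+1}\le4t$. If $\sigma_j\ge u/2$ then $p^a_{\sigma_j}\le C(\varepsilon)\psi$ by (1.5). Otherwise $2^{j+1}>u/2$, and so $\varphi_j\le C(\varepsilon)\psi$. Since $\psi(x-z)\le\psi(x)e^{|z|/\sqrt t}$, the convolution is at most $C(\varepsilon)\psi(x)$ in both cases. There are at most $C\log t$ values of $j$. ∎

Next we turn to the conservation law. Let $\varphi$ decay exponentially, and evaluate it at $w(s\wedge T_w)$ for every particle $w$. By (A1), partners that have died by time $s$ give equal values. Hence

$$\Big|\sum_{\mathcal B_s}\varphi(w(s))-\sum_{\mathcal A_s}\varphi(w(s))-\sum_{\mathcal B}\varphi(w(0))+\sum_{\mathcal A}\varphi(w(0))\Big|\le\sum_{\mathcal A\cup\mathcal B}\sup_{r\le s}|\varphi(w(r))-\varphi(w(0))|.\tag{1.6}$$

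In the next lemma and in Proposition 3.1 we allow bounded site-dependent initial intensities $\alpha(x),\beta(x)$. The constants then depend on the bound. This generality is needed only in Section 5. We write

$$\Delta_r(z)=\sum_x(\beta(x)-\alpha(x))p^b_r(x-z),$$

which equals $\Delta$ in the homogeneous case.

**Lemma 1.2.** *Let $1\le s\le r$, $z\in\mathbb Z^d$ and $\delta\in(0,1]$. With probability at least $1-C\exp(-c\delta^2r^{d/2})$,*

$$\Big|\sum_{w\in\mathcal B_s}p^b_r(w(s)-z)-\sum_{v\in\mathcal A_s}p^b_r(v(s)-z)-\Delta_r(z)\Big|\le\delta+C\sqrt{s/r}.$$

*Proof.* Use (1.6) with $\varphi=p^b_r(\cdot-z)$. By (1.3) and (1.2), its right-hand side has mean at most

$$CE\big[r^{-1/2}D_se^{D_s/\sqrt r}\big]\le C\sqrt{s/r}.$$

The means of the two sums over initial positions differ by $\Delta_r(z)$. Apply (1.4) to these three Poisson sums, with $f_*=Cr^{-d/2}$. ∎

## 2 Reduction to the trapping problem

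In this section $d\ge2$. We prove Theorem 0.1 and Corollary 0.2 using the following proposition, whose proof is postponed.

**Proposition 2.1.** *($d\geq2$) For all $\kappa,\delta\in(0,1)$ there are times $t_1=t_1(t)\in[1,\kappa t]$, defined for large $t$, with the following property. It is a negligible event that a given cube of side $\lceil\sqrt t\rceil$ contains more than $\delta t^{d/2}/\log t$ living $A$-particles at time $t_1$.*

Fix $\varepsilon,\delta,\delta'\in(0,1)$ and put $t_2=\varepsilon t$. Given $t_1$, let $G\in\mathcal F_{t_1}$ be the event that, for all $|z|\le t^3$,

$$\Big|\sum_{w\in\mathcal B_{t_1}}p^b_{t_2-t_1}(w(t_1)-z)-\Delta\Big|\le\delta,\qquad\sum_{v\in\mathcal A_{t_1}}\psi(v(t_1)-z)\le\frac{\delta'}{\log t}.\tag{2.1}$$

**Lemma 2.2.** *One can choose $t_1\in[1,\varepsilon t/2]$ so that $G^c$ is negligible.*

*Proof.* By a union bound it suffices to treat $z=0$. Take $t_1$ from Proposition 2.1, with both of its parameters small, and tile $\mathbb Z^d$ by cubes of side $\lceil\sqrt t\rceil$.

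Outside a negligible event, the cubes meeting $\{|x|\le t^2\}$ contribute at most $\delta'/(2\log t)$ to the second sum in (2.1). The rest of that sum is at most $\sum_{v\in\mathcal A}\psi(v(t_1))1_{\{|v(t_1)|>t^2\}}$. For large $t$ its mean and all its terms are at most $e^{-t}$. By (1.4) it exceeds $\delta'/(2\log t)$ with negligible probability.

For the first inequality use Lemma 1.2 with $s=t_1$, $r=t_2-t_1$ and $\delta/3$ in place of $\delta$. The term $C\sqrt{s/r}$ is at most $\delta/3$ if $\kappa$ is small. The sum over $\mathcal A_{t_1}$ is $o(1)$ by (1.5) and the second inequality. The exceptional probability is negligible because $t^{d/2}/g(t)\to\infty$. ∎

For a path $X$ and $s\le t$, let $h(s,x)$ be the probability that a rate-$b$ walk located at $x$ at time $s$ meets $X$ during $[s\vee t_2,t]$. Put

$$\Gamma=\operatorname{cap}(X;[t_2,t])=\sum_zh(t_2,z).$$

Call $X$ *confined* if $\sup_{s\le t}|X_s|\le t^2$. By (1.2), a walk started at $0$ is confined outside a negligible event. For confined $X$ and large $t$ we have

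$$h(t_1,x)=\sum_zp^b_{t_2-t_1}(x-z)h(t_2,z),\qquad\sum_{|z|>t^3}h(t_2,z)\le1.\tag{2.2}$$

We also need the last-exit decomposition of $h$. For a walk that meets $X$ during $[t_2,t]$, let $u$ be the supremum of the meeting times in this interval, and let $y$ be the last site they shared. Suppose the walk is at $x$ at time $s$. By the Markov property, the law of $(u,y)$ on $\{u>s\}$ is $p^b_{u-s}(x-y)\,\mathsf e(du,dy)$, where the measure $\mathsf e$ does not depend on $(s,x)$. It is carried by $[t_2,t]\times X([0,t])$ and has a unit atom at $(t,X_t)$. Thus

$$h(s,x)\le\int1_{\{u\ge s\}}\,p^b_{u-s}(x-y)\,\mathsf e(du,dy).\tag{2.3}$$

Equality holds for $s=0$, and summing over $x$ shows that $\mathsf e$ has total mass $\Gamma$.

*Proof of Theorem 0.1: upper bound on $\rho$.* Let $X$ be an $A$-particle started at $0$. Write $P',E'$ for probability and expectation given $\mathcal F_{t_1}$ and the whole free path of $X$. Assume that $G$ holds and that $X$ is confined.

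Let $H$ be the number of particles of $\mathcal B_{t_1}$ that meet $X$ during $[t_2,t]$. Under $P'$ it is a sum of independent Bernoulli variables. By (2.1) and (2.2) its mean $\mu$ satisfies

$$\mu\ge(\Delta-\delta)(\Gamma-1),\qquad\text{and}\qquad E'e^{-\eta H}\le\exp(-(1-e^{-\eta})\mu)\quad(\eta>0).\tag{2.4}$$

For $w\in\mathcal B_{t_1}$, let $I_w$ be the indicator that $T_w\le t$, that the partner of $w$ is not $X$, and that $w$ meets $X$ during $[T_w\vee t_2,t]$. Then $H'=\sum_wI_w$ is the number of interceptions. If $X$ is alive at time $t$, then by (A2) every particle counted by $H$ dies no later than the time at which it meets $X$. Therefore

$$\{T_X>t\}\subset\{H\le H'\}.\tag{2.5}$$

For an $A$-particle $v$ put $h^*(v)=\sup_{t_1\le s\le t}h(s,v(s))$, and let

$$\mu'=\sum_{v\in\mathcal A_{t_1},\,v\ne X}E'h^*(v).$$

We claim that

$$E'e^{\eta H'}\le\exp((e^\eta-1)\mu').\tag{2.6}$$

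Let $\mathcal G_s$ be generated by $\mathcal F_s$ and all free paths of type $A$. By (A3) the death times are stopping times for this filtration. Let $\pi_w=E[I_w\mid\mathcal G_{T_w}]$. By the strong Markov property, $\pi_w=h(T_w,w(T_w))$ if $w$ dies by time $t$ with a partner $v\ne X$, and $\pi_w=0$ otherwise. In the first case $\pi_w\le h^*(v)$, by (A1).

For each $w$, consider the bounded martingale

$$s\mapsto E\Big[\frac{e^{\eta I_w}}{1+(e^\eta-1)\pi_w}\,\Big|\,\mathcal G_s\Big],\qquad s\geq t_1.$$

It equals $1$ up to time $T_w$, and afterwards it is driven only by the jumps of $w$. Different particles never jump simultaneously, so a finite product of these martingales is again a martingale. Different $w$ have different partners. Letting the finite set increase to $\mathcal B_{t_1}$, we obtain

$$E[e^{\eta H'}\mid\mathcal G_{t_1}]\le\prod_{v\in\mathcal A_{t_1},\,v\ne X}\big(1+(e^\eta-1)h^*(v)\big).$$

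The factors are independent under $P'$, and (2.6) follows.

We now apply (2.3), then Lemma 1.1 with $u-t_1$ in place of $u$, and then (2.1). This gives

$$\mu'\le C(\varepsilon)\log t\int\sum_{v\in\mathcal A_{t_1}}\psi(v(t_1)-y)\,\mathsf e(du,dy)\le C(\varepsilon)\delta'\,\Gamma.\tag{2.7}$$

Take $\eta=\log(1/\delta)$. By (2.4)–(2.6) and Hölder's inequality,

$$P'(T_X>t)\le\big(E'e^{-\eta H/(1-\delta)}\big)^{1-\delta}\big(E'e^{\eta H'/\delta}\big)^{\delta}\le\exp\big(-(1-\delta)^2\mu+\delta^{1-1/\delta}\mu'\big).$$

Let $\delta$ be so small that $\nu=(1-\delta)^2(\Delta-\delta)-\delta$ is positive. Then choose $\delta'$ so small that (2.7) gives $\delta^{1-1/\delta}\mu'\le\delta\Gamma$. The last display is then at most $e^{\Delta}e^{-\nu\Gamma}$.

Let $N_0$ be the number of $A$-particles started at $0$. Summing over them and using (1.1),

$$\rho(t)\le E[N_01_{G^c}]+\alpha P(X\text{ is not confined})+\alpha e^\Delta Z_\nu((1-\varepsilon)t).$$

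The first term is negligible by Cauchy–Schwarz and Lemma 2.2, and the second is negligible too. Since $g((1-\varepsilon)t)/g(t)\to1-\varepsilon$, we get

$$\limsup_{t\to\infty}\frac{\log\rho(t)}{g(t)}\le-(1-\varepsilon)\lambda_d(\nu).$$

Now let $\delta,\varepsilon\to0$. ∎

*Proof of Theorem 0.1: lower bound on $\rho$.* Let $\mathcal X$ be the set of confined paths with $\Gamma\le g(t)\sqrt{\log t}$. For $X\in\mathcal X$ put

$$h_2(x)=\sum_{|z|\le t^3}p^b_{t_2-t_1}(x-z)h(t_2,z).$$

Let $h_1(x)$ be the sum of $h(t_1,x)-h_2(x)$ and the probability that a rate-$b$ walk at $x$ at time $t_1$ meets $X$ during $[t_1,t_2]$. By (1.5) and (2.2),

$$\sup_xh_2(x)\le C(\varepsilon)t^{-d/2}g(t)\sqrt{\log t}\to0,\qquad\sum_xh_1(x)\le\operatorname{cap}(X;[t_1,t_2])+1.\tag{2.8}$$

Such a walk avoids $X$ during $[t_1,t]$ with probability at least

$$(1-h_1(x)-h_2(x))_+\ge(1-2h_1(x))_+(1-h_2(x)),$$

where we used $h_2\le\frac12$. Put $\nu=(1+\delta)(\Delta+\delta)$. On $G$, and for large $t$, (2.1) and (2.8) give

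$$\prod_{w\in\mathcal B_{t_1}}(1-h_2(w(t_1)))\ge e^{-\nu\Gamma}.$$

Let $E_0$ be the event that exactly one $A$-particle $X$ starts at $0$, that $X\in\mathcal X$, that no particle of $\mathcal B$ meets $X$ during $[0,t_1]$, and that no particle of $\mathcal B_{t_1}$ meets $X$ during $[t_1,t]$. On $E_0$ the particle $X$ is alive at time $t$, by (A1). The preceding bounds show that

$$P(E_0\mid\mathcal G_{t_1})\ge Y\quad\text{on }G,\tag{2.9}$$

where

$$Y=1_{\{N_0=1,\,X\in\mathcal X\}}\,e^{-\nu\Gamma}\prod_{w\in\mathcal B}1_{\{w\text{ avoids }X\text{ on }[0,t_1]\}}\big(1-2h_1(w(t_1))\big)_+.$$

The variable $Y\in[0,1]$ depends only on free paths. Given $X$, the Poisson Laplace formula and (2.8) bound the mean of the product from below by $\exp(-3\beta\operatorname{cap}(X;[0,t_2])-2\beta)$.

Dropping the condition $X\in\mathcal X$ from the resulting expectation causes a negligible error. Indeed, off $\mathcal X$ either $X$ is not confined or $e^{-\nu\Gamma}$ is negligible. The increments of $X$ before and after $t_2$ are independent, so

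$$EY\ge c\,Z_{3\beta}(\varepsilon t)\,Z_\nu((1-\varepsilon)t)-\text{negligible}.$$

Given $\gamma>0$, by (0.2) we can therefore choose $\varepsilon$ and $\delta$ so that

$$EY\ge\exp\big(-(1+\gamma)\lambda_d(\Delta)g(t)\big)\quad\text{for large }t.\tag{2.10}$$

Since $\rho(t)\ge P(E_0)\ge EY-P(G^c)$, the theorem follows. ∎

*Proof of Corollary 0.2.* Write $\lambda=\lambda_d(\Delta)$ and fix $\gamma\in(0,1)$. If $t$ is large and $\lambda g(t)=(1+\gamma)\log|F|$, then $P(T_F>t)\le|F|\rho(t)\to0$.

Now let $\lambda g(t)=(1-\gamma)\log|F|$. Choose $F'\subset F$ with mutual distances greater than $2t^4$ and with $|F'|\ge ct^{-4d}|F|$. For $x\in F'$ let $G_x$ be the translate of $G$ by $x$. Define $E_x$ and $Y_x$ as the translates of $E_0$ and $Y$, but taking into account only the $B$-particles started within distance $t^4$ of $x$.

The $Y_x$ are independent, and $EY_x\ge EY\ge|F|^{-(1-\gamma^2)}$ by (2.10). Given $\mathcal G_{t_1}$ the events $E_x$ are independent. The proof of (2.9) gives $P(E_x\mid\mathcal G_{t_1})\ge Y_x$ on $G_x$. Thus

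$$P(\text{no }E_x\text{ occurs})\le|F|P(G^c)+\prod_{x\in F'}(1-EY_x)\to0.$$

By (1.2) it is a negligible event that a $B$-particle started farther than $t^4$ from $x$ comes within $t^2$ of $x$ by time $t$. Outside this event, $E_x$ implies $T_F>t$. Since $|F|\le e^{Cg(t)}$, with $C$ depending on $\gamma$, we conclude that $P(T_F>t)\to1$. Inverting $g$ gives the statement. ∎

It remains to prove Proposition 2.1.

## 3 Thinning out the minority species

We use a geometric sequence of time windows. Each window is much longer than the time that precedes it. On its spatial scale the conservation law then guarantees a positive density of $B$-particles, whatever the jump rates.

**Proposition 3.1.** *($d\ge1$) For each $\Delta_0\in(0,1]$ there is a $K\ge2$ such that the following holds, with constants that may depend on $\Delta_0$. Let $s_0\ge1$, $J\ge1$ and $s_j=K^js_0$. Let $Q$ be a cube of side $\ell\ge e^{\sqrt J}\sqrt{s_J}$, and assume that*

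$$\Delta_r(z)\ge\Delta_0\quad\text{for all }z\in Q,\ r\le s_J.\tag{3.1}$$

*Then with probability at least $1-CJ\ell^d\exp(-cs_0^{d/2})$, at most $Ce^{-c\sqrt J}\ell^d$ particles of $\mathcal A_{s_J}$ visit $Q$ during $[0,s_J]$.*

*Proof.* Put $M=\sqrt J$ and $\zeta=e^{-M}$, and note that $\zeta\ell^d\ge s_0^{d/2}$. Let $n_j$ be the number of particles of $\mathcal A_{s_j}$ that started in $Q$.

Call a particle a *crosser* if it visits both $Q$ and $Q^c$ during $[0,s_J]$. By (1.2), the number $\chi$ of crossers is Poisson with mean at most $C\ell^{d-1}\sqrt{s_J}\le C\zeta\ell^d$.

Let $N_s(x)$ be the number of free paths of type $A$ at $x$ at time $s$, and put

$$U_j=\sum_{x\in Q}(N_{s_j}(x)-M)_+.$$

For fixed $s$ the $N_s(x)$ are independent Poisson variables with bounded means. Hence $Ee^{U_j}\le(1+C\zeta)^{\ell^d}$. Outside an event of the allowed probability we therefore have

$$n_0\le C\ell^d,\qquad\chi\le C\zeta\ell^d,\qquad U_j\le C\zeta\ell^d\quad(j\le J).\tag{3.2}$$

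If $K$ is large, Lemma 1.2 and (3.1) allow us also to assume that

$$\sum_{w\in\mathcal B_{s_j}}p^b_{s_{j+1}-s_j}(w(s_j)-z)\ge\Delta_0/2\quad\text{for all }z\in Q,\ j<J.\tag{3.3}$$

Fix $j<J$. Let $S_j$ be the set of sites of $Q$ occupied at time $s_{j+1}$ by the free paths of the particles counted by $n_j$. Then

$$|S_j|\ge(n_j-\chi-U_{j+1})/M.\tag{3.4}$$

Let $W_j$ be the number of sites of $S_j$ that are also occupied at time $s_{j+1}$ by the free path of a particle of $\mathcal B_{s_j}$.

Condition on $\mathcal F_{s_j}$ and all free paths of type $A$, and suppose that (3.3) holds for this $j$. A given set $S'\subset S_j$ then contains no such $B$-path with probability at most $e^{-\Delta_0|S'|/2}$. Take a union bound over the sets with $|S'|\ge(1-c_0)|S_j|$, where $c_0$ is a small constant. It shows that $W_j<c_0|S_j|$ has conditional probability at most $e^{-c|S_j|}$. At the cost of a further probability $e^{-c\zeta\ell^d}$ we may thus assume

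$$W_j\ge c_0|S_j|-\zeta\ell^d.\tag{3.5}$$

At each of the $W_j$ sites choose one such path of each type. By (A2), one of the two particles died during $(s_j,s_{j+1}]$. At most $n_j-n_{j+1}$ of the chosen $A$-particles did so. A chosen $B$-particle that did so is either a crosser or died in $Q$. In the second case its partner is a crosser or started in $Q$. Hence

$$W_j\le2(n_j-n_{j+1})+\chi.$$

Together with (3.2), (3.4) and (3.5), this gives

$$n_{j+1}\le\Big(1-\frac{c_0}{2M}\Big)n_j+C\zeta\ell^d.$$

Iterating, we obtain $n_J+\chi\le C(e^{-cJ/M}+M\zeta)\ell^d\le Ce^{-c\sqrt J}\ell^d$. ∎

*Proof of Proposition 2.1 for $d\ge3$.* Apply Proposition 3.1 with

$$\Delta_0=\Delta\wedge1,\qquad\ell=\lceil\sqrt t\rceil,\qquad s_0=t^{0.9},\qquad J=\Big\lfloor\frac{\log t}{20\log K}\Big\rfloor.$$

Let $t_1=s_J\le t^{0.95}$. The resulting density $Ce^{-c\sqrt{\log t}}$ is $o(1/\log t)$. The exceptional probability is negligible because $s_0^{d/2}\ge t^{1.35}$. ∎

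## 4 A second thinning in the plane

For $d=2$, the exceptional probability in Proposition 3.1 is negligible only when $s_0\gg t/\log t$. This leaves room for only about $\log\log t$ windows, which is not enough. To reach density $o(1/\log t)$, we show that any set of order $t/\log t$ survivors would need more interceptions than the remaining $A$-particles can supply.

*Proof of Proposition 2.1 for $d=2$.* Constants may now depend on $\kappa$ and $\delta$. Let $t_1=\kappa t$, and let $Q$ be a square of side $\ell=\lceil\sqrt t\rceil$. Put

$$L=\log\log t,\qquad k=\Big\lfloor\frac{\delta t}{2\log t}\Big\rfloor,\qquad k'=\Big\lfloor\frac k{2L}\Big\rfloor,\qquad m=\Big\lfloor\frac t{k'L^2}\Big\rfloor.$$

Then $m\le C\log t$ and $mk'\sim t/L^2$. Let $u_i=(1+i/m)t_1/2$ for $1\le i\le m$.

For $j=1,2,3$ let $Q_j$ be the set of sites within distance $jL\ell$ of $Q$. Call a particle *fast* if its free path on $[0,t_1]$ has diameter greater than $L\ell$, and *slow* otherwise.

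In Proposition 3.1 take $s_0=t(\log t)^{-1/2}$ and $J=\lfloor L/(4\log K)\rfloor$. Write $s=s_J$, so that $s\le t(\log t)^{-1/4}$. Each of the following five statements holds outside a negligible event.

**(i)** *At most $t/L^3$ particles of $\mathcal A_s$ started in $Q_3$.* Cover $Q_3$ by $CL^2$ squares of side $\ell$ and apply Proposition 3.1 to each.

**(ii)** *Fewer than $k$ fast particles visit $Q_2$ during $[0,t_1]$.* Their number is Poisson. By (1.2) its mean is at most $CE[D_t^2;D_t>L\ell/2]\le t/\log^3t$. The statement therefore fails with probability at most $(et/(k\log^3t))^k\le e^{-kL}$.

**(iii)** *At most $2\alpha\ell^2$ free paths of type $A$ lie in $Q$ at time $t_1$.* This follows from (1.4).

**(iv)** *For all $i$, $\sum_{x\in Q_1}(N_{u_i}(x)-L)_+\le k/2$.* For a Poisson($\alpha$) variable $N$,

$$EL^{(N-L)_+}\le1+L^{-L}e^{\alpha L}\le1+(\log t)^{-3}.$$

So for each $i$ the bound fails with probability at most $\exp(CL^2t/\log^3t-\frac k2\log L)$.

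**(v)** *For all $i$ and all $z\in Q_1$, $\sum_{w\in\mathcal B_s}p^b_{u_i-s}(w(s)-z)\ge\Delta/2$.* This follows from Lemma 1.2.

Condition on $\mathcal F_s$ and all free paths of type $A$, and assume (iii)–(v). Let $\mathcal K$ be any set of $k$ slow paths of type $A$ that lie in $Q$ at time $t_1$. These paths stay in $Q_1$. By (iv) they occupy at least $k'$ sites at each time $u_i$. Choose a set $S_i$ of exactly $k'$ of these sites. Let $H(\mathcal K)$ be the number of $w\in\mathcal B_s$ such that $w(u_i)\in S_i$ for some $i$.

By (1.2), a walk in $S_i$ at time $u_i$ lies in $S_{i'}$ at time $u_{i'}$ for some $i'>i$ with probability at most

$$\sum_{j=1}^m\frac{Ck'm}{jt}\le\frac CL\le\frac12.$$

Decompose according to the last such index and use (v). This shows that $H(\mathcal K)$ has conditional mean at least $mk'\Delta/4$. It is a sum of independent Bernoulli variables, so

$$H(\mathcal K)\ge mk'\Delta/8\tag{4.1}$$

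fails with conditional probability at most $e^{-ct/L^2}$. By (iii), the number of sets $\mathcal K$ is at most

$$(2e\alpha\ell^2/k)^k\le e^{CkL}=e^{o(t/L^2)}.$$

Hence, outside a negligible event, (i)–(v) hold and (4.1) holds for every $\mathcal K$.

On this event, suppose that $Q$ contains at least $2k$ living $A$-particles at time $t_1$. By (ii), some $k$ of them are slow and form a set $\mathcal K$ as above. By (A2), every particle counted by $H(\mathcal K)$ died during $(s,t_1]$. If such a particle is slow, it died in $Q_2$. Its partner then belongs to $\mathcal A_s$, visits $Q_2$, and is either fast or started in $Q_3$. By (i) and (ii),

$$H(\mathcal K)\le k+t/L^3=o(t/L^2),$$

which contradicts (4.1). So $Q$ contains fewer than $2k\le\delta t/\log t$ living $A$-particles at time $t_1$. ∎

This completes the proofs of Theorem 0.1 and Corollary 0.2.

## 5 The one-dimensional case

On the line, a macroscopic change of the initial densities has a cost of the same order $\sqrt t$ as survival. It is cheaper to lower the excess of $B$-particles by changing both densities than by thinning a Poisson system of density $\Delta$.

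*Proof of Theorem 0.3.* We have $q\le\theta<1$, so $(1-\theta)(\beta-\alpha/\theta)<(1-q)\Delta$ everywhere. Since $\int(1-q)\,dy=\sqrt{8b/\pi}$, the second inequality in (0.3) follows.

For the first inequality fix $\varepsilon,\delta>0$ and $\theta_0\in(\sqrt{\alpha/\beta},1)$. Constants may depend on these parameters. Put

$$q_\varepsilon(y)=q\big(\max(|y|-\varepsilon,\varepsilon/2)\big),\qquad\vartheta=\max(q_\varepsilon,\theta_0),\qquad n=\beta\vartheta-\alpha/\vartheta.$$

Let $\tilde P$ be the law of the system with the following initial intensities. For $|x|>2\varepsilon\sqrt t$ let $\alpha(x)=\alpha/\vartheta(x/\sqrt t)$ and $\beta(x)=\beta\vartheta(x/\sqrt t)$. For $|x|\le2\varepsilon\sqrt t$ let both vanish, except that $\alpha(0)=\alpha$.

Then $\tilde P\ll P$, and the density depends only on the initial configuration. Its logarithm is a constant plus a Poisson sum of variance $O(\sqrt t)$. In $\tilde P$-probability, therefore,

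$$\frac1{\sqrt t}\log\frac{d\tilde P}{dP}\to4\varepsilon(\alpha+\beta)+\int_{|y|>2\varepsilon}\Big[n\log\vartheta+(1-\vartheta)\Big(\beta-\frac\alpha\vartheta\Big)\Big]dy.\tag{5.1}$$

We apply Proposition 3.1 under $\tilde P$, with

$$\Delta_0=1\wedge\tfrac12(\beta\theta_0-\alpha/\theta_0),\qquad\ell=\lceil t^{1/3}\rceil,\qquad s_0=t^{1/4},\qquad J=\Big\lfloor\frac{\log t}{4\log K}\Big\rfloor.$$

Put $s=s_J\le\sqrt t$. For large $t$, condition (3.1) holds for every interval at distance at least $\ell$ from $[-2\varepsilon\sqrt t,2\varepsilon\sqrt t]$. With probability tending to one, every such interval of length $\ell$ inside $[-t,t]$ is the starting place of only $o(\ell)$ particles of $\mathcal A_s$, uniformly over the intervals.

Let $f(y)=-\log q_\varepsilon(y)+\delta e^{-|y|}$ and $\varphi(x)=f(x/\sqrt t)$. Both $f$ and $|f'|$ are at most $Ce^{-|y|}$. The right-hand side of (1.6) therefore has mean $O(\sqrt s)=o(\sqrt t)$.

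The $A$-particles started outside the intervals just considered contribute $o(\sqrt t)$ in mean to $\sum_{\mathcal A}\varphi(v(0))$. It follows that $\sum_{\mathcal A_s}\varphi(v(s))=o(\sqrt t)$ in probability. Now (1.6) and Chebyshev's inequality yield

$$\frac1{\sqrt t}\sum_{w\in\mathcal B_s}\varphi(w(s))\to\int_{|y|>2\varepsilon}nf\,dy\quad\text{in }\tilde P\text{-probability}.\tag{5.2}$$

Let $I=[-\varepsilon\sqrt t,\varepsilon\sqrt t]$. With $\tilde P$-probability bounded away from zero, exactly one $A$-particle starts at $0$ and it stays in $I$ up to time $t$. With probability tending to one, no $B$-particle enters $\frac32I$ by time $s$.

For large $t$, a rate-$b$ walk started at $x\notin\frac32I$ avoids $I$ for a time $t$ with probability at least $e^{-\varphi(x)}$. This follows from the invariance principle when $|x|/\sqrt t$ is bounded, and from (1.2) when it is large.

If all particles of $\mathcal B_s$ avoid $I$ during $[s,t]$, then the $A$-particle started at $0$ survives. We condition on $\mathcal F_s$ and the free paths of type $A$, and combine (1.1), (5.1) and (5.2). This gives

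$$\limsup_{t\to\infty}\frac{-\log\rho(t)}{\sqrt t}\le4\varepsilon(\alpha+\beta)+2\beta\delta+\int_{|y|>2\varepsilon}\Big[(1-\vartheta)\Big(\beta-\frac\alpha\vartheta\Big)+n\log\frac\vartheta{q_\varepsilon}\Big]dy.$$

The last term in the integrand vanishes unless $\vartheta=\theta_0$. Its integral is thus at most $(\beta\theta_0-\alpha/\theta_0)\int\log(1/q)\,dy$, and $\log(1/q)$ is integrable. Letting $\delta,\varepsilon\to0$ and then $\theta_0\downarrow\sqrt{\alpha/\beta}$ proves (0.3). ∎

**Remark 5.1.** (1) For $d=1$ the existence and the value of $\lim\log\rho(t)/\sqrt t$ remain open. We do not expect the bound in (0.3) to be sharp. The strategy above uses the other $A$-particles only at the very beginning, whereas on the line a macroscopic block of them can be kept alive at a cost of order $\sqrt t$.

(2) For $d\ge3$ it is natural to ask whether the extinction time of Corollary 0.2 has Gumbel fluctuations. This would require estimates much finer than the logarithmic asymptotics of Theorem 0.1.
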